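\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}

\def\Z{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\DG{D_{\mathcal G}}
\def\DR{D_{\mathcal R}}

\title{Two Colors Win the Distinguishing Game\\ on Prime Cycles and on Groups of Large Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a group of permutations of a finite set $X$. In the \emph{distinguishing game} of Gravier, Meslem, Schmidt and Slimani, two players, Gentle and Rascal, take turns coloring the points of $X$. Gentle wins if no non-identity element of $\Gamma$ preserves the final coloring. The authors of the game determined how many colors Gentle needs on every cycle of composite length, and left open whether long cycles of prime length require two colors or three.

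We prove that Gentle, moving first, wins with two colors on $C_p$ for every prime $p\ge 11$. This completes the solution for cycles. He still wins if Rascal is allowed to color all but $21$ of the vertices in advance. We also prove a game version of the Motion Lemma. If every non-identity element of $\Gamma$ moves at least $35\log_2|\Gamma|$ points, then Gentle wins with two colors unless $|\Gamma|$ is even and Rascal moves last, in which case no number of colors is enough. The same conclusion holds for all sufficiently large primitive groups other than $A_n$ and $S_n$.

\medskip
\noindent{\bf Keywords:} Distinguishing Game, Distinguishing Number, Motion, Primitive Group.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group of permutations of a finite set $X$. A coloring of $X$ is \emph{distinguishing} if its stabilizer in $\Gamma$ is trivial. The least number of colors in such a coloring is the \emph{distinguishing number} of $\Gamma$. Albertson and Collins \cite{AC} introduced this parameter for automorphism groups of graphs, and Tymoczko \cite{T} studied it for general group actions.

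Two colors are very often enough. Write $m(\sigma)$ for the number of points moved by a permutation $\sigma$. The \emph{motion} $m(\Gamma)$ is the minimum of $m(\sigma)$ over all non-identity $\sigma\in\Gamma$. The Motion Lemma of Russell and Sundaram \cite{RS} gives a distinguishing $2$-coloring whenever $m(\Gamma)\ge 2\log_2|\Gamma|$. Cameron, Neumann and Saxl \cite{CNS} had earlier used the same count to show that all but finitely many primitive groups other than $A_n$ and $S_n$ have such a coloring. Both results are proved by coloring every point at random, so they say nothing when half of the points are in hostile hands. We consider the following question:

\begin{center}
When can all symmetries be broken with two colors against an opponent?
\end{center}

\subsection{The Distinguishing Game}

Gravier, Meslem, Schmidt and Slimani \cite{GMSS} introduced the following game for graphs, and we state it for permutation groups. A palette of $k$ colors is fixed. Two players, \emph{Gentle} and \emph{Rascal}, alternately choose an uncolored point of $X$ and give it any color from the palette. Gentle wins if the coloring is distinguishing once all points are colored. For the automorphism group of a graph $G$, the least $k$ for which Gentle has a winning strategy is denoted $\DG(G)$ if Gentle starts and $\DR(G)$ if Rascal starts. Either value may be infinite.

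The first test case is the cycle $C_n$. It is shown in \cite[Theorem 1.2]{GMSS} that $\DG(C_n)=\infty$ for even $n$ and $\DR(C_n)=\infty$ for odd $n$. In the other direction, $\DR(C_n)=2$ for even $n\ge 8$, and $\DG(C_n)=2$ for odd composite $n$. The cycles of length at most $7$ are also settled there, and in particular $\DG(C_5)=\DG(C_7)=3$. For a general prime $p$ the theorem gives only $\DG(C_p)\le 3$, and the exact value was left open. Hypercubes are treated in \cite{GMSS} as well, and Cartesian products of relatively prime cycles are treated in \cite{GMSS2}. The strategies for these families make use of a partition of the vertices that is preserved by all automorphisms. A cycle of prime length has no nontrivial partition of this kind, and neither does any other primitive group.

We determine $\DG(C_p)$ for all primes $p\ge 11$, and we give a criterion for winning with two colors that depends only on how many points the elements of $\Gamma$ move.

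Section~\ref{sec:results} contains the statements of our results, and Section~\ref{sec:overview} outlines the strategies. In Section~\ref{sec:blanks} we study the last moves of the game on a prime cycle, and in Section~\ref{sec:targets} we prove the two lemmas needed for general groups. The proofs are completed in Section~\ref{sec:proofs}, and Section~\ref{sec:future} lists some open problems.

\section{Preliminaries and Statement of Main Results}\label{sec:results}

Call the game \emph{obstructed} if $|\Gamma|$ is even and Rascal makes the last move. The following observation is proved for graphs in \cite{GMSS}.

\begin{proposition}\label{prop:mirror}
Rascal wins every obstructed game, with any number of colors.
\end{proposition}

\begin{proof}
Let $\tau\in\Gamma$ have order $2$. Pair each point moved by $\tau$ with its image, and pair the fixed points of $\tau$ arbitrarily. If $|X|$ is odd, then Rascal starts, and he colors the one fixed point that is left over. From then on he answers each move by giving the same color to the paired point. The final coloring is preserved by $\tau$.
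\end{proof}

Our first result settles the remaining case for cycles.

\begin{theorem}\label{thm:cycles}
For every prime $p\ge 11$, $\DG(C_p)=2$.
\end{theorem}

The strategy behind Theorem~\ref{thm:cycles} is short, but Gentle must follow it from the start of the game. In fact he needs only the last eleven moves, however large $p$ is.

\begin{theorem}\label{thm:handicap}
Let $p$ be prime, and color some vertices of $C_p$ red or blue in any way that leaves an odd number $b\ge 21$ of them uncolored. If the two-color game continues from this position with Gentle to move, then Gentle wins.
\end{theorem}

For comparison, Ferrara, Gethner, Hartke, Stolee and Wenger \cite{FGHSW} showed that four uncolored vertices are enough, for every prime $p\ge 7$, when there is no opponent.

We next show that for groups of large motion, Proposition~\ref{prop:mirror} is the only obstacle.

\begin{theorem}[Game Motion Lemma]\label{thm:motion}
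Let $\Gamma$ be a finite permutation group such that
\begin{equation}\label{eq:motion}
\sum_{\sigma\in\Gamma\setminus\{1\}}2^{-m(\sigma)/35}<1 .
\end{equation}
Then Gentle wins the game with two colors if and only if it is not obstructed. In particular, this holds whenever $m(\Gamma)\ge 35\log_2|\Gamma|$.
\end{theorem}

This yields a game version of the theorem of Cameron, Neumann and Saxl.

\begin{theorem}\label{thm:primitive}
There is an $n_0$ with the following property. If $\Gamma$ is a primitive group of degree $n\ge n_0$ that does not contain $A_n$, then Gentle wins the game with two colors if and only if it is not obstructed.
\end{theorem}

Theorem~\ref{thm:motion} also removes the hypothesis of relatively prime factors from the result of \cite{GMSS2}, with finitely many possible exceptions.

\begin{corollary}\label{cor:tori}
Let $G$ be a Cartesian product of any number of cycles, with $n\ge 2^{13}$ vertices. Then $\DG(G)=2$ if $n$ is odd, and $\DR(G)=2$ if $n$ is even.
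\end{corollary}

The proofs of Theorems~\ref{thm:cycles} and~\ref{thm:motion} need no outside results. For Theorem~\ref{thm:handicap} we use Pollard's inequality, whose case $t=1$ is the Cauchy--Davenport theorem.

\begin{fact}[Pollard \cite{P}]\label{fact:pollard}
Let $p$ be prime, let $U,V\subseteq\Z_p$, and let $1\le t\le\min\{|U|,|V|\}$. If $r(z)$ is the number of pairs $(u,v)\in U\times V$ with $u+v=z$, then
\[
\sum_{z\in\Z_p}\min\{t,r(z)\}\ge t\min\{p,\,|U|+|V|-t\}.
\]
\end{fact}

For Theorem~\ref{thm:primitive} we use two results that depend on the classification of finite simple groups.

\begin{fact}\label{fact:primitive}
Let $\Gamma$ be a primitive group of degree $n>24$ that does not contain $A_n$.
\begin{enumerate}
\item[(a)] {\rm (Liebeck and Saxl \cite{LS})} $m(\Gamma)\ge 2(\sqrt n-1)$.
\item[(b)] {\rm (Mar\'oti \cite{M})} Either $|\Gamma|<n^{1+\log_2 n}$, or $A_r^t\le\Gamma\le S_r\wr S_t$ for some $r$ and $t$, where the wreath product acts on the $n=\binom rk^t$ ordered $t$-tuples of $k$-subsets of $\{1,\dots,r\}$.
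\end{enumerate}
\end{fact}

\section{Overview of the Proof Technique}\label{sec:overview}

From now on the colors are red and blue. A \emph{position} is a partition of $X$ into a set $R$ of red points, a set $B$ of blue points, and a set $W$ of uncolored points, called \emph{blanks}. We write $b=|W|$. An \emph{extension} of a position is a coloring of $X$ that agrees with it on $R\cup B$.

Let $p\ge 11$ be prime, and identify the vertices of $C_p$ with $\Z_p$. The automorphisms are the translations $x\mapsto x+d$ and the reflections $x\mapsto c-x$. A nontrivial translation preserves only the two constant colorings, so once both colors are present, only the reflections matter. Every reflection has the form $x\mapsto 2f-x$, where $f$ is its unique fixed point.

We call a blank $f$ \emph{dead} if it is the midpoint of a red point and a blue point, and \emph{live} otherwise. If $f$ is dead, then the reflection fixing $f$ preserves no extension. A dead blank remains dead until it is colored.

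For $d\ne 0$, a \emph{$d$-arc} is a set $\{a,a+d,\dots,a+(k-1)d\}$ with $1\le k<p$. A position is \emph{packed} if $R$ and $B$ are both $d$-arcs for the same $d$. The next lemma tells Gentle what he needs at his last move. The argument of composing the reflections that arise from the two colors of one blank is due to Ferrara et al.\ \cite{FGHSW}.

\begin{lemma}\label{lem:last}
If a position on $\Z_p$ is not packed and its only blank $w$ is dead, then it has a distinguishing extension.
\end{lemma}

\begin{proof}
Both colors are present because $w$ is dead. Suppose that neither extension is distinguishing. Then some reflection $\tau_1$ preserves $R\cup\{w\}$, and some reflection $\tau_2$ preserves $R$. Since $w$ is dead, $\tau_2$ does not fix $w$, so $\tau_2(w)\in B$. The composition $\tau_2\tau_1$ is a translation $x\mapsto x+d$, and it maps $R\cup\{w\}$ onto $R\cup\{\tau_2(w)\}$. Hence $d\ne 0$, and $w$ is the only $x\in R\cup\{w\}$ with $x-d\notin R\cup\{w\}$. It follows that $R\cup\{w\}=\{w,w+d,\dots,w+|R|d\}$. Thus $R$ and $B$ are $d$-arcs, a contradiction.
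\end{proof}

In the proof of Theorem~\ref{thm:handicap}, Gentle leaves two dead blanks after each of his moves except the last. Rascal can remove only one of them. Gentle uses his moves at $b=5$ and $b=3$ to prevent a packed position as well.

For a general group we use a potential function, in the manner of Erd\H os and Selfridge \cite{ES}. Each non-identity element has a weight, which becomes zero when one of its cycles receives both colors. In the argument of Erd\H os and Selfridge, a greedy move pays for any reply. That fails here, as Proposition~\ref{prop:mirror} shows that it must: by coloring $x$, Gentle may create a very good reply at $\tau(x)$ for some involution $\tau$. We show that if every move of Gentle had a reply that increased the potential, then these replies would match up the blanks in pairs. This cannot happen when the number of blanks is odd.

\section{The Last Blanks of a Prime Cycle}\label{sec:blanks}

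Throughout this section $p\ge 23$ is prime, $b$ is odd, and Gentle is to move. A move is \emph{safe} if it leaves at least two dead blanks.

\begin{lemma}\label{lem:start}
If $b\ge 11$ and at least three points are colored, then Gentle has a safe move.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:pollard} with $U=W$, $V=R\cup B$ and $t=3$. The sum is at least $3(p-3)$, and the $p-b$ values of $z$ with $z/2\notin W$ contribute at most $3(p-b)$. So there are at least $3b-9>2b$ pairs $(x,y)$ such that $x$ is blank, $y$ is colored, and $(x+y)/2$ is blank. Some $x$ occurs in three of these pairs, and two of the corresponding points $y$ have the same color. Giving $x$ the other color makes both midpoints dead.
\end{proof}

\begin{lemma}\label{lem:keep}
If $b\ge 3$ and there is a dead blank, then Gentle has a safe move. If, in addition, one color has been used at most $b-4$ times, then he has a safe move using that color.
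\end{lemma}

\begin{proof}
Let $z$ be a dead blank, and note that both colors are present. Put
\[
S=\{2f-x:\ f,x\in W\setminus\{z\}\}.
\]
If $y=2f-x\in S$ is colored, then $f\ne x$, and giving $x$ the color opposite to that of $y$ leaves both $f$ and $z$ dead.

If $b=3$ and $W=\{x,f,z\}$, then $2f-x$ and $2x-f$ are distinct and lie outside $\{x,f\}$, so one of them is colored. If $b\ge 5$, then the Cauchy--Davenport theorem gives $|S|\ge\min\{p,2b-3\}>b$, so again $S$ contains a colored point. Finally, if $|R|\le b-4$, then $|S|>b+|R|$. Hence $S$ contains a blue point, and the corresponding move is red. The same holds with the colors exchanged.
\end{proof}

An extension is a \emph{$d$-extension} if its two color classes are $d$-arcs. A position with both colors present is \emph{$d$-separated} if it has a $d$-extension. In that case the \emph{red span} is the smallest $d$-arc that contains $R$ and is disjoint from $B$, and the \emph{blue span} is defined in the same way. The two spans are disjoint. Blanks inside a span are \emph{holes}. The remaining blanks are \emph{gap blanks}, and they form two possibly empty \emph{gaps} between the spans. The $d$-extensions are obtained by giving each hole the color of its span and dividing each gap at an arbitrary place.

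\begin{observation}\label{obs:span}
Suppose that both colors are present and that some later position is $d$-separated. Then the present position is $d$-separated, and its spans are contained in the later spans. In particular, once a hole has received the color opposite to that of its span, no position is $d$-separated.
\end{observation}

Call a position \emph{full} if $|R|\ge 6$ and $|B|\ge 6$. We first show that $d$ is essentially unique when few blanks remain.

\begin{lemma}\label{lem:unique}
If a $d$-extension and an $e$-extension of a full position differ at no more than four points, then $e=\pm d$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be their respective red sets. Write $e=\pm jd$ and $d=\pm j'e$ with $1\le j,j'<p/2$. For $Y\subseteq\Z_p$ let $\partial Y=|(Y+e)\setminus Y|$. Adding or removing one point changes $\partial Y$ by at most $1$. Since $\partial J=1$, we have $\partial I\le 5$. On the other hand, $\partial I=\min\{j,|I|,p-|I|\}$, and the last two terms are at least $6$. Hence $j\le 5$, and by symmetry $j'\le 5$.

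Now $jj'\equiv\pm1\pmod p$ and $jj'\le 25$. So either $jj'=1$, or $p=23$ and $jj'\in\{22,24\}$. Neither $22$ nor $24$ is a product of two positive integers that are at most $5$.
\end{proof}

Next we show that live blanks stay away from the ends of the arcs.

\begin{lemma}\label{lem:ends}
Let $\chi$ be a $d$-extension of a full position.
\begin{enumerate}
\item[(a)] If $b\le 5$, then every gap blank is dead.
\item[(b)] If $b=3$ and $f$ is a live blank, then $\chi(f+id)=\chi(f)$ for $-2\le i\le 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a blank. Suppose that the least $i>0$ with $\chi(f+id)\ne\chi(f)$ is at most $2$. Both arcs have at least six points, so $\chi(f-td)\ne\chi(f+td)$ for $i\le t\le 6-i$. This gives $7-2i$ disjoint pairs with midpoint $f$. If $b-1<7-2i$, then one of the pairs contains no blank, and $f$ is dead. The same argument applies with $-d$ in place of $d$, which proves (b). For (a), a gap blank is an end of its arc in a suitable $d$-extension, and we apply the argument to that extension with $i=1$.
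\end{proof}

\begin{lemma}\label{lem:three}
If a full position with $b=3$ has a dead blank and is not packed, then Gentle wins.
\end{lemma}

\begin{proof}
It suffices to find a safe move after which the position is not $d$-separated for any $d$. After Rascal's reply, the last blank is then dead and the position is not packed, so Lemma~\ref{lem:last} applies.

If the present position is not $d$-separated for any $d$, use Lemma~\ref{lem:keep}. Otherwise let $\chi$ be a $d$-extension. By Lemma~\ref{lem:unique}, $d$ is unique up to sign. By Observation~\ref{obs:span}, we need only a safe move that gives some hole $x$ the color opposite to $\chi(x)$. A hole exists because the position is not packed, and every live blank is a hole by Lemma~\ref{lem:ends}(a). If there is no live blank, let $x$ be any hole. If there is exactly one, let $x$ be that blank. In both cases the move is safe.

Suppose that there are two live blanks $x$ and $f$. As in the proof of Lemma~\ref{lem:keep}, we may name them so that $y=2f-x$ is colored. If $\chi(y)=\chi(x)$, then the move at $x$ makes $f$ dead and is safe. So assume that $\chi(y)\ne\chi(x)$. The arc containing $y$ has at least six points, so we may choose the sign of $d$ so that $\chi$ is constant on $\{y,y+d,y+2d\}$. By Lemma~\ref{lem:ends}(b), $\chi$ is also constant on $\{x,x-d,x-2d\}$. The three pairs $\{x-td,\,y+td\}$ with $0\le t\le 2$ are therefore disjoint, have midpoint $f$, and receive both colors under $\chi$. None of them contains $f$, so one of them contains no blank. Thus $f$ is dead, a contradiction.
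\end{proof}

\begin{lemma}\label{lem:five}
If a full position with $b=5$ has a dead blank, then Gentle wins.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:three}, it suffices to find a safe move after which no reply produces a packed position. Call $d$ \emph{tight} if the present position is $d$-separated with at most two holes. By Observation~\ref{obs:span}, if the red and blue sets are $d$-arcs two moves from now, then $d$ is tight. So if no $d$ is tight, the move given by Lemma~\ref{lem:keep} works.

Suppose that $d$ is tight. There are at least three gap blanks, and they are dead by Lemma~\ref{lem:ends}(a). Hence every move is safe. If $e$ is also tight, then one of the five blanks is a gap blank for both $d$ and $e$. We can choose a $d$-extension and an $e$-extension that agree on this blank, so $e=\pm d$ by Lemma~\ref{lem:unique}. It remains to prevent the red and blue sets from becoming $d$-arcs.

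If there is a hole, Gentle gives it the color opposite to that of its span, and Observation~\ref{obs:span} applies. If there is no hole, then one gap contains at least three blanks. Gentle colors red the blank of this gap that is next to the blue span. The red span now contains at least two holes, and Rascal cannot fill both.
\end{proof}

\section{Breaking Many Permutations at Once}\label{sec:targets}

In this section $X$ is any finite set. A \emph{target} is a collection $T$ of pairwise disjoint subsets of $X$, called \emph{cells}, and $|T|$ denotes the number of cells. A target is \emph{broken} when one of its cells contains both colors. Let $\cF$ be a finite family of targets, possibly with repetitions. Cells of different targets may overlap in any way.

We begin with cells of size three, for which a greedy strategy works.

\begin{lemma}\label{lem:triples}
If all cells have size $3$ and $\sum_{T\in\cF}(4/5)^{|T|}<1$, then Gentle can break every target, whichever player starts.
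\end{lemma}

\begin{proof}
Give a broken target weight $0$. Give an unbroken target weight $(4/5)^u$, where $u$ is the number of its cells that contain a blank. The total weight $\Phi$ is initially less than $1$, and a target that is unbroken at the end has weight $1$. It therefore suffices to keep $\Phi$ from increasing. An opening move by Rascal does not change $\Phi$.

At Gentle's turn, for each blank $x$ let $E(x)$ be the total weight of the targets in which $x$ shares a cell with a colored point. Gentle chooses $x$ with $E(x)$ maximum. One of the two colors at $x$ breaks at least half of this weight, and he uses that color. The rest of this weight is multiplied by at most $5/4$, and all other weights are unchanged. So $\Phi$ falls by at least $\frac38E(x)$.

A reply at $y$ increases the weight of a target only if it completes a cell. Such a cell contained a colored point before Gentle's move. The targets concerned now have total weight at most $\frac54E(y)\le\frac54E(x)$, so the reply increases $\Phi$ by at most $\frac5{16}E(x)\le\frac38E(x)$.
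\end{proof}

\begin{lemma}\label{lem:pairs}
If all cells have size $2$, $\sum_{T\in\cF}(16/17)^{|T|}<1$, and Gentle moves last, then Gentle can break every target.
\end{lemma}

\begin{proof}
Give a broken target weight $0$. The weight of an unbroken target is a product over its cells, in which a cell contributes $16/17$ if it has two blanks, $7/8$ if it has one, and $1$ if it has none. As before, it suffices to keep the total weight $\Phi$ from increasing.

If $x$ lies in a cell of $T$, call the other point of that cell its \emph{partner} in $T$. Put $\alpha=119/128$. Coloring $x$ multiplies the weight of $T$ by
\[
\begin{cases}
1 & \text{if $x$ has no partner in $T$,}\\
\alpha & \text{if its partner is blank,}\\
0\text{ or }8/7 & \text{if its partner is colored.}
\end{cases}
\]
In particular, an opening move by Rascal does not increase $\Phi$.

Consider a position with Gentle to move. Since he moves last, the number of blanks is odd. For distinct blanks $x$ and $y$, define the following quantities in this position:
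\begin{itemize}
\item $E(x)$ is the total weight of the targets in which the partner of $x$ is colored;
\item $a(x,y)=a(y,x)$ is the total weight of the targets having $\{x,y\}$ as a cell;
\item $s(x,y)$ is the total weight of the targets in which the partner of $x$ is a blank other than $y$;
\item $D(x,y)=D(y,x)=\frac1{16}\bigl(a(x,y)-s(x,y)-s(y,x)\bigr)$.
\end{itemize}
For distinct blanks $x,y,z$ we have $s(y,x)\ge a(y,z)$, and hence
\begin{equation}\label{eq:D}
16\,D(x,y)\le a(x,y)-a(y,z).
\end{equation}

When Gentle plays at $x$, he uses a color that breaks at least half of the weight counted by $E(x)$. That weight then falls by at least $\frac37E(x)$. If $x$ is the last blank, this does not increase $\Phi$, so assume that there are at least three blanks.

We claim that if Gentle plays at $x$ and Rascal replies at $y$, then the total change in $\Phi$ is at most
\begin{equation}\label{eq:round}
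D(x,y)+\tfrac16E(y)-\tfrac13E(x).
\end{equation}
The weight of a target with the cell $\{x,y\}$ is multiplied by at most $17/16$, so these targets contribute at most $\frac1{16}a(x,y)$. In any other target the two moves do not touch a common cell. Let $g$ and $h$ be the factors listed above for the moves at $x$ and $y$, respectively. A weight $\omega$ changes by $\omega(g-1)+\omega g(h-1)$. The terms $\omega(g-1)$ sum to at most
\[
-(1-\alpha)s(x,y)-\tfrac37E(x)\le-\tfrac1{16}s(x,y)-\tfrac37E(x).
\]
If the partner of $y$ is colored, then $g(h-1)\le\frac87\cdot\frac17<\frac16$. If the partner of $y$ is blank and $g\ne0$, then $g(h-1)\le-\alpha(1-\alpha)<-\frac1{16}$. The targets with $g=0$ have total weight at most $E(x)$. Hence the terms $\omega g(h-1)$ sum to at most
\[
\tfrac16E(y)-\tfrac1{16}\bigl(s(y,x)-E(x)\bigr).
\]
Since $\frac37-\frac1{16}>\frac13$, the claim follows.

It remains to find a blank $x$ such that \eqref{eq:round} is at most $0$ for every other blank $y$. Suppose that there is none. Then for each blank $x$ we can choose a blank $\rho(x)\ne x$ with
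\begin{equation}\label{eq:reply}
D(x,\rho(x))+\tfrac16E(\rho(x))>\tfrac13E(x).
\end{equation}
Suppose first that the map $\rho$ has a cycle of length at least $3$. By \eqref{eq:D}, the values $D(x,\rho(x))$ have nonpositive sum around this cycle. Summing \eqref{eq:reply} around it gives $\frac16\sum E(x)>\frac13\sum E(x)$, which is impossible. Thus every cycle of $\rho$ has length $2$.

The number of blanks is odd, so some blank lies on no cycle. Iterating $\rho$ from this blank, we find distinct blanks $x,y,z$ with $\rho(x)=y$, $\rho(y)=z$ and $\rho(z)=y$. Adding twice \eqref{eq:reply} for $y$ to \eqref{eq:reply} for $z$ gives $D(y,z)>\frac16E(y)$. Inequality \eqref{eq:reply} for $x$ gives $D(x,y)>-\frac16E(y)$. Hence $D(x,y)+D(z,y)>0$. But \eqref{eq:D}, applied to $x,y,z$ and to $z,y,x$, gives $D(x,y)+D(z,y)\le0$, a contradiction.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

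Pairing strategies are used for even cycles in \cite{GMSS}. On a prime cycle, Gentle can also use one, provided that he chooses it after his second move.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
One color is clearly not enough. With two colors, let $x$ and $y$ be the first two points to be colored. If they have the same color, Gentle gives the other color to $(x+y)/2$. Otherwise he gives $2y-x$ the color of $x$. In both cases the three colored points form an arithmetic progression with alternating colors. Affine bijections of $\Z_p$ normalize the automorphism group of $C_p$, so we may assume that $0$ is blue and that $1$ and $-1$ are red.

Gentle now divides the blanks into the pairs
\[
\{2,-2\},\ \{3,-3\}\qquad\text{and}\qquad\{4,5\},\ \{6,7\},\ \dots,\ \{p-5,p-4\}.
\]
Whenever Rascal colors one point of a pair, Gentle colors the other. He uses the opposite color in the first two pairs and the same color in all other pairs.

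Let $\chi$ be the final coloring, and suppose that $x\mapsto c-x$ preserves $\chi$. Then $c$ is blue and both of its neighbors are red. Hence $c\ne\pm1$ and $c\notin\{4,\dots,p-4\}$. Also $c\ne0$, since $\chi(2)\ne\chi(-2)$. The strategy is invariant under negation, so we may assume that $c\in\{2,3\}$.

If $c=2$, then $\chi(2)=\chi(0)\ne\chi(-1)=\chi(3)$, and therefore $\chi(-2)\ne\chi(-3)$. This contradicts $\chi(-2)=\chi(4)=\chi(5)=\chi(-3)$. If $c=3$, then
\[
\chi(2)=\chi(1)=\chi(-1)=\chi(4)=\chi(5)=\chi(-2),
\]
which is again a contradiction. So no reflection preserves $\chi$, and $\chi$ is distinguishing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handicap}]
Since $p\ge b\ge21$, we have $p\ge23$. The number of colored points is even. If it is $0$ or $2$, Gentle uses the strategy just described. Otherwise he makes a safe move by Lemma~\ref{lem:start}, and he continues to make safe moves by Lemma~\ref{lem:keep}.

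We claim that he can also arrange, for $0\le j\le6$, that each color has been used at least $j$ times when he faces $19-2j$ blanks. This is trivial for $j=0$. Suppose that it holds for some $j\le5$. If both colors have been used more than $j$ times, any safe move will do. If one color has been used exactly $j$ times, then the other has been used at least $j+4$ times, because at least $2j+4$ points are colored. Since $j\le(19-2j)-4$, Lemma~\ref{lem:keep} gives a safe move with the rarer color. This proves the claim.

When Gentle faces five blanks, the position is therefore full and has a dead blank. He wins by Lemma~\ref{lem:five}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motion}]
By Proposition~\ref{prop:mirror}, we may assume that the game is not obstructed. For each non-identity $\sigma\in\Gamma$ we choose a target $T_\sigma$, each cell of which lies inside a cycle of $\sigma$. If $T_\sigma$ is broken, then $\sigma$ does not preserve the final coloring.

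Suppose that Gentle moves last. A cycle of length $\ell\ge2$ contains $\lfloor\ell/2\rfloor\ge\ell/3$ disjoint pairs, so we may let $T_\sigma$ consist of at least $m(\sigma)/3$ pairs. Since $(17/16)^{35}>8$, we have $(16/17)^{|T_\sigma|}\le2^{-m(\sigma)/35}$, and Lemma~\ref{lem:pairs} applies.

Otherwise $|\Gamma|$ is odd, and every nontrivial cycle has length $\ell\ge3$. Such a cycle contains $\lfloor\ell/3\rfloor\ge\ell/5$ disjoint triples, so we may let $T_\sigma$ consist of at least $m(\sigma)/5$ triples. Since $(5/4)^7>2$, we have $(4/5)^{|T_\sigma|}\le2^{-m(\sigma)/35}$, and Lemma~\ref{lem:triples} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
We show that the sum in \eqref{eq:motion} tends to $0$ as $n\to\infty$, uniformly in $\Gamma$. With $2$ in place of $35$, this is the count underlying \cite{CNS}. If $|\Gamma|<n^{1+\log_2n}$, it follows at once from Fact~\ref{fact:primitive}(a).

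Otherwise $\Gamma\le S_r\wr S_t$ as in Fact~\ref{fact:primitive}(b), and we may take $1\le k\le r/2$. Since $\Gamma$ does not contain $A_n$, we have $(k,t)\ne(1,1)$. It follows that $r^t\le n$, $t\le\log_2n$ and $r\le2\sqrt n$. An element that permutes the $t$ coordinates nontrivially moves at least $n/2$ points, because one coordinate of a fixed tuple determines another. As $|\Gamma|\le(r!)^t\,t!\le n^{r+t}$, these elements contribute $o(1)$ to the sum.

Next we check that a permutation $\pi\in S_r$ that moves $s$ points moves at least a fraction $s/(2r)$ of the $k$-subsets. Call two $k$-subsets adjacent if one is obtained from the other by exchanging one element. Let $S$ be a $k$-subset fixed by $\pi$, so that $S$ is a union of cycles of $\pi$, and suppose that it contains $j$ moved points. Any exchange that removes or inserts a moved point produces a subset that is not fixed. The fraction of neighbors of $S$ that are not fixed is therefore at least
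\[
\max\Bigl\{\frac jk,\ \frac{s-j}{r-k}\Bigr\}\ge\frac sr .
\]
The adjacency graph is regular, so the number of moved subsets is at least $s/r$ times the number of fixed subsets. This gives the stated bound.

Finally, consider the non-identity elements $(\pi_1,\dots,\pi_t)\in S_r^t$ with $\max_i m(\pi_i)=s$. There are at most $(r^s)^t\le n^s$ of them, and each moves at least $sn/(2r)\ge s\sqrt n/4$ points. Over all $s$, they contribute at most
\[
\sum_{s\ge2}\bigl(n\,2^{-\sqrt n/140}\bigr)^s=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tori}]
Put $L=\log_2n$. The graph $G$ has $s\le L$ prime factors with respect to the Cartesian product, and each is $K_2$ or a cycle other than $C_4$. Every automorphism of a product of connected prime graphs permutes the coordinates and applies an isomorphism of factors in each coordinate \cite[Chapter 6]{HIK}. Hence there are at most $s!\,2^sn\le2^{L(2+\log_2L)}$ automorphisms.

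A non-identity automorphism of a factor moves at least half of its vertices, and an automorphism that permutes the coordinates nontrivially moves at least half of the vertices of $G$. The motion is thus at least $2^{L-1}$, which exceeds $35L(2+\log_2L)$ for $L\ge13$. Gentle moves last in both cases of the statement, so Theorem~\ref{thm:motion} applies.
\end{proof}

\section{Future Work}\label{sec:future}

We have not tried to optimize the constants $21$ and $35$. The first cannot be reduced to $3$, since there are positions with three blanks that have no distinguishing extension \cite{FGHSW}.

\begin{problem}
Find the least odd $b$ such that, for all large primes $p$, Gentle wins from every position on $C_p$ in which he is to move and $b$ blanks remain.
\end{problem}

Seress \cite{S} listed the primitive groups that have no distinguishing $2$-coloring. The automorphism group of $C_7$ shows that there are further exceptions in the game.

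\begin{problem}
Determine the primitive groups on which Rascal wins an unobstructed game with two colors.
\end{problem}

Lemmas~\ref{lem:triples} and~\ref{lem:pairs} make no use of the group structure. Using it might remove the dependence on $|\Gamma|$ when more colors are available.

\begin{problem}
Is there a constant $m_0$ such that, whenever $m(\Gamma)\ge m_0$ and Gentle moves last, he wins with some finite number of colors?
\end{problem}

\end{document}
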